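\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\begin{document}
\title[A fixed point proof of limit theorems for quasimorphisms]{A fixed point proof of the limit theorems for quasimorphisms along random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bj\"orklund and Hartnick on square-integrable quasimorphisms along random walks: the central limit theorem, the criterion for its non-degeneracy, and the law of the iterated logarithm. The martingales whose increments stay within four defects of the centered quasimorphism form a non-empty compact convex set. The shift has a fixed point in this set, and the theorem follows. No harmonic functions are needed, nor local compactness, a spread-out measure or the continuum hypothesis. We also show that the inequality behind this argument reduces the theorem to the classical case of sums of independent variables.
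\end{abstract}
\maketitle

\section{Introduction}

\subsection{Preliminaries}
Our terminology is that of Bj\"orklund and Hartnick \cite{BH11}. A \emph{measured group} $(G,\mu)$ consists of a topological group and a regular Borel probability measure on it. A \emph{quasimorphism} is a function $\phi : G \to \bR$ whose \emph{defect}
\[
D(\phi) := \sup_{g,h \in G} |\phi(gh) - \phi(g) - \phi(h)|
\]
is finite. The \emph{random walk} on $(G,\mu)$ is the sequence $z_n := \omega_0 \cdots \omega_{n-1}$, where the $\omega_j$ are independent with law $\mu$. The law of $z_n$ is the convolution power $\mu^{*n}$. (For groups which are not second countable, the usual conventions are recalled in the appendix.)

If $\phi$ is $\mu$-integrable, its \emph{$\mu$-distortion} is
\[
\ell_\mu(\phi) := \lim_{n \to \infty} \frac{1}{n}\, \bE\,\phi(z_n).
\]
One calls $\phi$ \emph{$\mu$-tame} if $\sup_n \|\phi(z_n) - n\ell_\mu(\phi)\|_\infty < \infty$.

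\subsection{Statement of the main result}
The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{main}
Let $\phi$ be a Borel quasimorphism on a measured group $(G,\mu)$ with $\int_G \phi^2\,d\mu < \infty$. There is a number $\sigma \geq 0$ with the following properties.
\begin{itemize}
\item[(i)] The variables $(\phi(z_n) - n\ell_\mu(\phi))/\sqrt{n}$ converge in distribution to the centered Gaussian law of variance $\sigma^2$.
\item[(ii)] Almost surely,
\[
\varlimsup_{n \to \infty} \frac{\phi(z_n) - n\ell_\mu(\phi)}{\sqrt{2n\log\log n}} = \sigma.
\]
\item[(iii)] One has $\sigma = 0$ if and only if $\phi$ is $\mu$-tame.
\end{itemize}
\end{theorem}

This contains both versions of the main theorem of \cite{BH11}. In the first (Theorem 1.1 there), $G$ is locally compact and second countable and $\mu$ is spread out. The second (Theorem 1.2 there) concerns arbitrary measured groups and assumes the continuum hypothesis; whether it holds in ZFC is left open in that paper. The proof below is in ZFC. We note that \cite{BH11} divides by $\sqrt{n \log\log n}$ in (ii), in which case the limit superior is $\sqrt{2}\,\sigma$.

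\subsection{General strategy}
As in \cite{BH11}, we look for a martingale with stationary increments at bounded distance from $\phi(z_n) - n\ell_\mu(\phi)$, and then apply the standard limit theorems for such martingales.

In \cite{BH11} the martingale is built in several stages. The quasimorphism is homogenized. It is then averaged pointwise on $G$, using either Koml\'os' theorem and the regularity of harmonic functions, or Mokobodzki's measurable means. The average is shown to be harmonic on both sides up to a constant. Finally, martingale convergence along the past of the walk produces stationary increments.

All of these stages can be omitted. On a finite time interval there is an obvious martingale, the conditional expectation of the final value of $\phi$. It stays close to the centered quasimorphism, with an error independent of the interval (Lemma \ref{key}). Weak compactness in $L^2$ gives a martingale with the same property for all times, and a fixed point of the shift gives a stationary one. The limits are taken on the probability space instead of the group. Since conditional expectations are weakly continuous, the problem of exchanging limits with integrals, which led to the continuum hypothesis in \cite{BH11}, does not arise.

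\subsection{Connection to existing work}
The harmonic representatives used in \cite{BH11} go back to Burger and Monod \cite{BM99}; see also Calegari and Maher \cite{CM15}. Dawid \cite{Daw26} has recently adapted the same method to Lipschitz quasimorphisms on groups with a right-invariant metric.

The closest alternative is due to Mathieu and Sisto \cite[Theorem 4.2]{MS20}. They prove a central limit theorem for almost additive functionals of independent variables, with a defect that need only be bounded in $L^2$. This already gives part (i) without harmonic functions or the continuum hypothesis. Their proof combines the Efron--Stein inequality, a subadditivity argument for the variance and a multiscale approximation by independent sums. That theorem does not include parts (ii) and (iii). Almost additive processes are also treated by P\'eneau \cite{Pen26}. In the different setting of Markov measures associated with hyperbolic groups, Carrasco and Rodriguez-Hertz \cite{CRH25} approximate quasimorphisms by stationary sums and obtain limit theorems from thermodynamic formalism.

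Our tools have classical origins. Approximation by stationary martingales is Gordin's method \cite{Gor69}, and its use for the present theorem is taken from \cite{BH11}. Lemma \ref{key} is in the spirit of Yurinskii's estimate \cite{Yur74} for norms of independent sums. Weak compactness was used by Kingman \cite{Kin68} to extract an additive process from a subadditive one. The comparison with independent blocks in Section \ref{blocks} follows the same general plan as \cite{MS20}. What we add is the observation that Lemma \ref{key} alone suffices for all three parts of the theorem.

\subsection{Outline of the paper}
Section \ref{martingales} constructs the martingale, and Section \ref{proofsec} deduces Theorem \ref{main}. The proof is complete at that point. Section \ref{blocks} is a complement for the reader who prefers not to quote martingale limit theorems: it derives Theorem \ref{main} from Lemma \ref{key} and the limit theorems for independent variables. The appendix records the conventions on product measures.

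\section{Martingale representatives of quasimorphisms}\label{martingales}
Fix $\phi$ as in Theorem \ref{main}, and write $D := D(\phi)$ and $\ell := \ell_\mu(\phi)$. We realize the $\omega_j$ as the coordinates on $\Omega = G^{\bZ}$ with the product measure $\bP$. The shift $\tau$, given by $\omega_j \circ \tau = \omega_{j+1}$, preserves $\bP$ and is ergodic. Let $\bE_n$ be the conditional expectation given $(\omega_j)_{j<n}$, so that $(\bE_n f)\circ\tau = \bE_{n+1}(f \circ \tau)$. For integers $m \leq n$ put
\[
\phi_{m,n} := \phi(\omega_m \cdots \omega_{n-1}), \qquad X_{m,n} := \phi_{m,n} - \bE\,\phi_{m,n}, \qquad X_n := X_{0,n},
\]
the empty product being the identity. These variables lie in $L^2 = L^2(\Omega,\bP)$, since $\phi_{m,n} - \sum_{j=m}^{n-1}\phi(\omega_j)$ is bounded. Inequalities between random variables are meant almost surely.

The means $c_n := \bE\,\phi(z_n)$ satisfy $|c_{m+n} - c_m - c_n| \leq D$, hence $|c_{kn} - kc_n| \leq kD$, and hence $|c_k/k - c_n/n| \leq D/k + D/n$. So the limit $\ell$ exists and $|c_n - n\ell| \leq D$, that is,
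\begin{equation}\label{center}
|\phi(z_n) - n\ell - X_n| \leq D.
\end{equation}

\begin{lemma}\label{key}
For all integers $a \leq m \leq n \leq b$,
\[
\big| (\bE_n - \bE_m) X_{a,b} - X_{m,n} \big| \leq 4D.
\]
\end{lemma}

\begin{proof}
Write $\phi_{a,b} = \phi_{a,m} + \phi_{m,n} + \phi_{n,b} + r$ with $|r| \leq 2D$. The operator $\bE_n - \bE_m$ annihilates constants. It also annihilates $\phi_{a,m}$, which is determined by $(\omega_j)_{j<m}$, and $\phi_{n,b}$, which is independent of $(\omega_j)_{j<n}$. It sends $\phi_{m,n}$ to $X_{m,n}$, and $r$ to a function bounded by $4D$.
\end{proof}

\begin{proposition}\label{fixed}
There is $\eta \in L^2$ with $\bE_1\eta = \eta$ and $\bE_0\eta = 0$ such that
\[
\Big| \sum_{j=0}^{n-1} \eta\circ\tau^j - X_n \Big| \leq 4D \qquad (n \geq 1).
\]
\end{proposition}

\begin{proof}
For $j \in \bZ$, the set
\[
Q_j := \{ f \in L^2 : \bE_{j+1}f = f,\ \bE_j f = 0,\ |f - X_{j,j+1}| \leq 4D \}
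\]
contains $X_{j,j+1}$. It is convex, closed and bounded in $L^2$, hence weakly compact. Thus $Q := \prod_{j \in \bZ} Q_j$ is compact in the product of the weak topologies. Let $K$ consist of those $d = (d_j) \in Q$ which satisfy
\begin{equation}\label{shadow}
\Big| \sum_{j=m}^{n-1} d_j - X_{m,n} \Big| \leq 4D
\end{equation}
for all $m < n$. Each of these conditions defines a closed convex subset of $Q$, because closed balls of $L^\infty$ are weakly closed in $L^2$.

Given $N$, put $d_j := (\bE_{j+1} - \bE_j)X_{-N,N}$ for $-N \leq j < N$, and $d_j := X_{j,j+1}$ for all other $j$. By Lemma \ref{key}, this sequence lies in $Q$ and satisfies \eqref{shadow} whenever $-N \leq m < n \leq N$, as the sum telescopes. By compactness, $K$ is non-empty.

The continuous linear map $(Td)_j := d_{j-1}\circ\tau$ preserves the compact convex set $K$, since $X_{m,n}\circ\tau = X_{m+1,n+1}$. It therefore has a fixed point in $K$, by the Markov--Kakutani argument: for $d \in K$, every cluster point of the averages $\frac1N\sum_{i=0}^{N-1}T^i d$ is fixed, because $(T^N d - d)/N \to 0$. A fixed point satisfies $d_j = d_0\circ\tau^j$ for all $j$, and we take $\eta := d_0$.
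\end{proof}

\section{Stationary martingales and the proof of the main theorem}\label{proofsec}
We use the same two limit theorems as \cite{BH11}.

\begin{theorem}[Billingsley \cite{Bil61}, Stout \cite{Sto70}]\label{BS}
Let $(d_j)_{j \geq 0}$ be a stationary ergodic sequence of martingale differences with $\sigma := \|d_0\|_2 < \infty$, and let $\rho_n := d_0 + \dots + d_{n-1}$. Then $\rho_n/\sqrt{n}$ converges in distribution to the centered Gaussian law of variance $\sigma^2$, and $\varlimsup_n \rho_n/\sqrt{2n\log\log n} = \sigma$ almost surely.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eta$ from Proposition \ref{fixed} and put $\sigma := \|\eta\|_2$. The sequence $d_j := \eta\circ\tau^j$ is stationary and ergodic, with $\bE_{j+1}d_j = d_j$ and $\bE_j d_j = 0$. By \eqref{center} and the proposition, its partial sums satisfy
\begin{equation}\label{approx}
|\phi(z_n) - n\ell - \rho_n| \leq 5D \qquad (n \geq 1).
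\end{equation}
So (i) and (ii) follow from Theorem \ref{BS}. If $\sigma = 0$, then every $\rho_n$ vanishes, and \eqref{approx} shows that $\phi$ is $\mu$-tame. If $\phi$ is $\mu$-tame, then the variables in (i) tend to zero, so $\sigma = 0$.
\end{proof}

\section{Independent blocks and the classical limit theorems}\label{blocks}
We now show that Proposition \ref{fixed} and Theorem \ref{BS} can both be avoided. We use instead the central limit theorem and the Hartman--Wintner theorem \cite{HW41}, that is, the case of Theorem \ref{BS} in which the $d_j$ are independent and identically distributed. We also use the maximal form of the Azuma--Hoeffding inequality \cite{Azu67,Hoe63}: a martingale $0 = M_0, M_1, \dots, M_q$ with increments bounded in absolute value by $c > 0$ satisfies
\begin{equation}\label{azuma}
\bP\Big( \max_{p \leq q} |M_p| \geq t \Big) \leq 2\exp\Big( -\frac{t^2}{2qc^2} \Big) \qquad (t > 0).
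\end{equation}
Since $D$ may be replaced by any larger constant, we assume $D > 0$. Write
\[
\lambda_n := \sqrt{2n\log\log n}, \qquad \sigma_n := \|X_n\|_2/\sqrt{n}.
\]
Fix a block length $k \geq 1$. The variables $Y_j := X_{jk,(j+1)k}$ are independent and identically distributed, with mean zero and variance $k\sigma_k^2$. Put $S_n := \sum_{0 \leq j < \lfloor n/k \rfloor} Y_j$.

\begin{proposition}\label{blockprop}
For every $k \geq 1$ the following hold.
\begin{itemize}
\item[(a)] $\varlimsup_n \|X_n - S_n\|_2/\sqrt{n} \leq 4D/\sqrt{k}$.
\item[(b)] $\varlimsup_n |X_n - S_n|/\lambda_n \leq 8D/\sqrt{k}$ almost surely.
\item[(c)] $k\sigma_{qk}^2 \geq \bE\big[(|X_k| - 4D)_+^2\big]$ for all $q \geq 1$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $q$ and put $d_j := (\bE_{(j+1)k} - \bE_{jk})X_{qk}$ for $0 \leq j < q$. These variables are orthogonal with sum $X_{qk}$, and $|d_j - Y_j| \leq 4D$ by Lemma \ref{key}. Hence
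\[
qk\sigma_{qk}^2 = \sum_{j<q} \bE\, d_j^2 \geq \sum_{j<q} \bE\big[(|Y_j| - 4D)_+^2\big],
\]
which is (c).

The sums $M_p := \sum_{j<p}(d_j - Y_j)$, $p \leq q$, form a martingale with increments bounded by $4D$. Put $R_p := X_{pk} - S_{pk}$, which does not depend on $q$. Then $R_q = M_q$, so
\begin{equation}\label{R2}
\|R_q\|_2 \leq 4D\sqrt{q}.
\end{equation}
Lemma \ref{key} also gives $|R_p - M_p| \leq 4D$ for $p \leq q$. By \eqref{azuma}, for $q \geq 3$,
\[
\bP\Big( \max_{p \leq q}|R_p| \geq 4D + 8D\sqrt{q\log\log q} \Big) \leq \frac{2}{(\log q)^2}.
\]
This is summable over the powers of two. Applying the Borel--Cantelli lemma, and choosing for each $p$ the power of two with $p \leq q < 2p$, we obtain
\begin{equation}\label{Ras}
\varlimsup_p |R_p|/\lambda_p \leq 8D.
\end{equation}

Finally, let $p = \lfloor n/k \rfloor$. Then $X_n - S_n = R_p + (X_n - X_{pk})$, and
\[
|X_n - X_{pk}| \leq W_p := 2D + \max_{0 \leq i < k}|X_{pk,pk+i}|.
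\]
The $W_p$ are identically distributed and square-integrable, so $\sum_p \bP(W_p^2 > \varepsilon p)$ is finite for every $\varepsilon > 0$. Thus $W_p/\sqrt{p} \to 0$ almost surely, as well as in $L^2$. Since $\sqrt{p/n}$ and $\lambda_p/\lambda_n$ both tend to $1/\sqrt{k}$, (a) and (b) follow from \eqref{R2} and \eqref{Ras}.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{main}]
By \eqref{center} we may replace $\phi(z_n) - n\ell$ by $X_n$. As $\|S_n\|_2/\sqrt{n} \to \sigma_k$, part (a) gives $\varlimsup_n |\sigma_n - \sigma_k| \leq 4D/\sqrt{k}$ for every $k$. Hence $(\sigma_n)$ converges to a finite limit $\sigma$. The classical limit theorems for $S_n$, together with (a) and (b), give for every $k$ and every $t \in \bR$
\[
\varlimsup_n \Big| \bE\, e^{itX_n/\sqrt{n}} - e^{-t^2\sigma_k^2/2} \Big| \leq \frac{4D|t|}{\sqrt{k}},
\qquad
\Big| \varlimsup_n \frac{X_n}{\lambda_n} - \sigma_k \Big| \leq \frac{8D}{\sqrt{k}}.
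\]
Letting $k \to \infty$ proves (i) and (ii). If $\sigma = 0$, letting $q \to \infty$ in (c) yields $|X_k| \leq 4D$ for every $k$, so $\phi$ is $\mu$-tame. The converse follows from (i), as before.
\end{proof}

\appendix
\section{Product measures on general groups}
Let $\cB_m^n$ be the $\sigma$-algebra on $\Omega$ pulled back from the Borel sets of $G^{n-m}$ by $(\omega_m,\dots,\omega_{n-1})$, and equip $\Omega$ with the $\sigma$-algebra generated by all the $\cB_m^n$. Define $\cB_{-\infty}^n$ and $\cB_n^\infty$ in the same way; the operator $\bE_n$ is conditioning on $\cB_{-\infty}^n$. Multiplication is continuous, so $\phi_{m,n}$ is $\cB_m^n$-measurable. We have used only two properties of $\bP$: it is $\tau$-invariant, and it makes $\cB_{-\infty}^n$ independent of $\cB_n^\infty$ for every $n$. These imply that $\tau$ is mixing, hence ergodic.

If $G$ is second countable, the $\cB_m^n$ are the ordinary product $\sigma$-algebras, and the ordinary product measure has both properties. For general $G$, multiplication need not be measurable for the product $\sigma$-algebra, so a convention is needed even to define $\mu^{*n}$ and the law of the walk. The usual one is that $G$ is Hausdorff, regular means Radon, and products are Radon products. The Radon product of countably many Radon probability measures exists, is invariant under permutations of identical factors, and is associative \cite[\S417]{Fre03}. This again gives both properties.

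\end{document}
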